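\documentclass[amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Uniqueness of the photon sphere and of the marginally stable orbit around charged black holes in generalized dilaton-axion gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Circular and bound orbits around static, spherically symmetric, asymptotically flat black holes in generalized dilaton-axion gravity are classified without solving the field equations. It is shown that, if the logarithm of the black hole potential is convex, there is exactly one photon sphere and exactly one marginally stable circular orbit. The result covers dilatonic dyons with any coupling, ungauged supergravities with a symmetric scalar manifold, and the Sur-Das-SenGupta black holes for every exponent $0<n<1$. An arbitrarily small violation of the convexity allows arbitrarily many stable photon spheres. For electric black holes the classification is extended to oppositely charged test particles. For the electric Sur-Das-SenGupta black hole of mass $m$ and charge $Q$ with $n\geq 1/2$, a particle of mass $M$ and charge $e$ can be bound if and only if $eQ<mM$. This criterion fails for every $n<1/2$.
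\end{abstract}

\maketitle

\section{Introduction}

Scalar fields coupled to the Maxwell field appear in string theory and supergravity, and much work has been devoted to the black holes that they support. Sur, Das and SenGupta [1] allowed general couplings of the dilaton and the axion and obtained a family of charged black holes labelled by an exponent $0<n<1$. Particle motion in this family was examined by Sarkar et al. [2]. For $n=1/2$ they gave conditions under which a bound orbit is possible, left other cases undecided, and inferred from a plot that a charged particle with angular momentum cannot be bound.

Exact counts of orbits are available for several related solutions. Cveti\v{c}, Gibbons and Pope [3] showed that the photon sphere is unique for four-charge supergravity black holes, Kaluza-Klein dyons and singly charged dilaton black holes. Ivashchuk and collaborators [4,5] gave uniqueness proofs for dyons at two integrable values of the dilaton coupling. Boshkayev et al. [6] proved that the marginally stable orbit of a neutral particle is unique for a metric equivalent to the case $r_-=r_0$ of Eq. (\ref{sds}) below. Charged particles have been studied around dilaton black holes [7] and around the Reissner-Nordstr\"om black hole [8,9], where stable orbits cease to exist at $eQ=mM$ [9]. All these arguments use the explicit metric. It was noted in [3] that the energy conditions do not obviously imply uniqueness. In fact, Einstein-Maxwell-scalar black holes with several photon spheres were later found numerically [10].

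In this paper we identify a property of the couplings which enforces uniqueness, namely the logarithmic convexity of the black hole potential. No explicit solution is required. Thus the asymptotically flat cases of [3--6] just listed follow from one argument, which also applies to black holes that are not known in closed form, such as dyons with a generic dilaton coupling [11]. We also determine for which exponents $n$ the condition $eQ<mM$ characterizes the charged particles that can be bound.

Section II contains the field equations and the convexity condition, and Section III the geodesic equation. Massless and massive neutral particles are treated in Section IV, where the sharpness of the condition is also established. Charged particles in static and non-static equilibrium are the subject of Section V. The results are discussed in Section VI.

\section{Charged black holes in generalized dilaton-axion gravity}

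\subsection{Field equations}

In geometric units the action of [1] is
\begin{equation}
I=\frac{1}{16\pi}\int d^4x\sqrt{-g}\left[R-\frac12(\partial\varphi)^2-\frac{\omega(\varphi)}{2}(\partial\zeta)^2-\alpha(\varphi,\zeta)F_{\mu\nu}F^{\mu\nu}-\beta(\varphi,\zeta)F_{\mu\nu}\ast F^{\mu\nu}\right],
\label{action}
\end{equation}
where the couplings are smooth and $\alpha,\omega>0$. We regard $X=(\varphi,\zeta)$ as a point of a scalar manifold with metric $|dX|^2=(d\varphi^2+\omega\,d\zeta^2)/4$, and we write
\begin{equation}
ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+h(r)d\Omega^2 .
\label{metric}
\end{equation}
For charges $(Q,P)\neq(0,0)$ and a suitable orientation, the radial magnetic and electric fields are $P/h$ and $(Q-\beta P)/(\alpha h)$. They enter the other equations only through the black hole potential
\begin{equation}
V(X)=\frac{(Q-\beta P)^2}{\alpha}+\alpha P^2>0 .
\end{equation}
The Einstein and scalar equations are
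\begin{equation}
(hf')'=\frac{2V}{h},\qquad (fh)''=2,\qquad \frac{(\sqrt h)''}{\sqrt h}=-|X'|^2,\qquad \nabla_r(fhX')=\frac{\mathrm{grad}\,V}{2h},
\label{field}
\end{equation}
where $\nabla$ is the covariant derivative of the scalar manifold. This is the standard reduction of [12,13]. It has the same form for any number of neutral massless scalars and Abelian vectors with positive kinetic terms, $V$ being a positive quadratic form in the charges. Sections II--IV apply in this generality.

By a black hole we mean a smooth solution with $f,h>0$ on $r>r_+$ and the following boundary behaviour. At infinity, $f=1-2m/r+O(r^{-2})$ and $h=r^2+O(r)$, these expansions may be differentiated, and $X$ has a limit. As $r\to r_+$, $f\to0$, $h$ has a finite positive limit and $fh|X'|\to0$. Extremal horizons are allowed.

By the second equation in (\ref{field}),
\begin{equation}
\Delta:=fh=(r-r_+)(r-r_-)=x^2-c^2,\qquad x=r-\frac{r_++r_-}{2},\qquad c=\frac{r_+-r_-}{2}\geq0 .
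\end{equation}
We introduce the outward derivative $D=\Delta\,d/dr$ and the functions
\begin{equation}
p=\tfrac12D\ln f,\qquad z=\tfrac12D\ln h=x-p,\qquad W=fV>0,\qquad \sigma=|DX|,\qquad s=\sigma^2 .
\end{equation}
Here $p=hf'/2$ is the Komar mass inside the sphere $r$, and $\sigma$ is the magnitude of the scalar charge inside it. The first and third equations in (\ref{field}) give
\begin{equation}
Dx=x^2-c^2,\qquad Dp=W,\qquad Dz=z^2+2pz-s .
\label{flow}
\end{equation}
Since $x=p+z$, it follows that
\begin{equation}
W=p^2-c^2+s .
\label{W}
\end{equation}

The function $\sqrt h$ is concave and its slope tends to $1$, so $z>0$. Concavity also gives $(r-r_+)(\sqrt h)'\leq\sqrt{h(r)}-\sqrt{h(r_+)}$. As $r-r_-\leq2x$, we have $z/x\to0$ at the horizon. Therefore $p$ increases strictly from $c$ to $m$, and
\begin{equation}
y:=\frac xp\to1\quad(r\to r_+),\qquad y\to\infty\quad(r\to\infty).
\label{ylim}
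\end{equation}

\subsection{The convexity condition}

Taking $p$ as the radial variable, we consider the condition
\begin{equation}
\sigma\ \text{is a convex function of}\ p\ \text{on}\ c<p<m .
\tag{C}
\end{equation}
Put $\mu=\frac12\,ds/dp$, so that
\begin{equation}
Ds=2\mu W,\qquad DW=2(p+\mu)W .
\label{mu}
\end{equation}

Suppose that $\ln V$ is convex along the geodesics of the scalar manifold, and let $b=\frac12\,\mathrm{grad}\ln V$. The scalar equation reads $\nabla_D DX=Wb$. Hence $\mu=\langle b,DX\rangle$ and
\begin{equation}
D\mu=W|b|^2+\tfrac12\,\mathrm{Hess}(\ln V)(DX,DX)\geq W|b|^2 .
\end{equation}
Thus $s_{pp}\geq0$ and, by the Cauchy-Schwarz inequality, $2ss_{pp}\geq s_p^2$. These inequalities show that $\sqrt{s+\epsilon}$ is convex for each $\epsilon>0$. Letting $\epsilon\to0$, we conclude that \emph{every black hole of a theory with convex $\ln V$ satisfies} (C).

A positive sum of exponentials has a convex logarithm. This gives two classes of examples.

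(i) The scalar manifold is flat and each vector has an exponential coupling. This includes the dyons with $V=Q^2e^{a\varphi}+P^2e^{-a\varphi}$ for every real $a$, and the models with several dilatons and arbitrary coupling vectors.

(ii) The scalar manifold is a symmetric space of non-compact type and $V=|g^{-1}\Gamma|^2$, where the coset representative $g$ acts linearly on the charge vector $\Gamma$. Geodesics have the form $g\,e^{t\Xi}$ with $\Xi$ a symmetric matrix, so along them $V$ is a positive sum of exponentials. This is the structure of $N=8$ supergravity and the other symmetric ungauged supergravities [12], with arbitrary charges. It includes the action (\ref{action}) with $\omega=e^{2a\varphi}$, $\alpha=e^{-a\varphi}$ and $\beta=a\zeta$.

We now extract three consequences of (C). Since $\sigma\to0$ as $p\to c$, the ratio $\sigma/(p-c)$ is non-decreasing, i.e. $(p-c)\mu\geq s$. By Eq. (\ref{W}), $\mu W\geq s(p+c)+\mu s$. Where $s>0$, the inequality $\sigma_{pp}\geq0$ reads $sD\mu\geq\mu^2W$. Where $s=0$, the function $s$ has a minimum, so $\mu=0$ and $D\mu\geq0$. Altogether,
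\begin{equation}
p\mu\geq s,\qquad \mu W\geq s(p+\mu),\qquad D\mu\geq\mu(p+\mu).
\label{ineq}
\end{equation}
In particular, with
\begin{equation}
w=\sigma/p,\qquad \nu=c^2/p^2\in[0,1),
\end{equation}
$w$ is non-decreasing and $\nu$ is non-increasing in $r$.

\subsection{The Sur-Das-SenGupta metric}

The solution of [1] considered in [2] is
\begin{equation}
h=(r+r_0)^{2n}(r-r_0)^{2-2n},\qquad f=\frac{(r-r_+)(r-r_-)}{h},\qquad 0<n<1 .
\label{sds}
\end{equation}
The symmetry $(r_0,n)\to(-r_0,1-n)$ lets us take $r_0\geq0$, so that $r=r_0$ is the singularity. We assume $r_0\leq r_-\leq r_+$, $r_0<r_+$ and $r_->0$. This contains the range $r_0<r_-<r_+$ of [2].

Define, with the upper signs for the index $1$,
\begin{equation}
p_{1,2}=x-\frac{\Delta}{r\pm r_0},\qquad q_{1,2}=(r_+\pm r_0)(r_-\pm r_0),\qquad W_{1,2}=\frac{q_{1,2}\,\Delta}{(r\pm r_0)^2}\geq0 .
\end{equation}
Then $p_1\geq p_2>0$ and $Dp_i=W_i=p_i^2-c^2$. From the definition of $p$ and Eq. (\ref{W}),
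\begin{equation}
p=np_1+(1-n)p_2,\qquad W=nW_1+(1-n)W_2,\qquad \sigma=\sqrt{n(1-n)}\,(p_1-p_2).
\label{sdsp}
\end{equation}
Consequently
\begin{equation}
\frac{d\sigma}{dp}=\sqrt{n(1-n)}\;\frac{1-W_2/W_1}{n+(1-n)W_2/W_1}.
\end{equation}
The ratio $W_2/W_1$ is non-increasing in $r$. Hence \emph{the metric (\ref{sds}) satisfies} (C) \emph{for every $n$}, whichever couplings are used to support it.

For $r_0>0$, one purely electric choice has constant $\zeta$ and
\begin{equation}
\varphi=2\sqrt{n(1-n)}\,\ln\xi,\qquad \frac{Q^2}{\alpha}=nq_1\xi^{2-2n}+(1-n)q_2\xi^{-2n},\qquad \xi=\frac{r-r_0}{r+r_0},
\end{equation}
with $Q^2=nq_1+(1-n)q_2$. For $r_0=0$ the metric is that of Reissner and Nordstr\"om.

\section{Geodesic equation}

In the equatorial plane of the metric (\ref{metric}), a geodesic has the constants $E=f\,dt/d\tau$ and $J=h\,d\phi/d\tau$, and we take $J\geq0$. The radial equation is
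\begin{equation}
\left(\frac{dr}{d\tau}\right)^2=E^2-V_{\rm eff},\qquad V_{\rm eff}=f\left(\frac{J^2}{h}-L\right),
\end{equation}
where $L=0$ for light and $L=-1$ for a massive particle. Only the exterior $r>r_+$ is considered.

Circular orbits are the critical points of the effective potential. They are stable at a strict local minimum, unstable at a strict local maximum, and marginal when the second derivative vanishes. We count them by their radii. A photon sphere is a sphere of circular null orbits, whether stable or not. A \emph{well} is a compact interval on which the potential somewhere lies below both of its end values. By a \emph{bound orbit} we mean a motion trapped in a well. Every well contains a local minimum.

\section{The effective potential}

Condition (C) is assumed in the first two subsections.

\subsection{Massless particle case ($L=0$)}

For $J>0$ we have
\begin{equation}
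D\ln V_{\rm eff}=2(p-z)=2p(2-y),
\label{null}
\end{equation}
so the photon spheres are the solutions of $y=2$. Equations (\ref{flow}) and (\ref{W}) give
\begin{equation}
\frac{Dy}{p}=(y-1)(y+\nu)-yw^2=(y-2)(y+1+\nu-w^2)+(2+\nu-2w^2).
\label{Dy}
\end{equation}
The last bracket is non-increasing in $r$. Suppose that it is non-positive at a radius where $y=2$. At all larger radii we then have
\begin{equation*}
D(y-2)\leq p\,(y+1+\nu-w^2)(y-2).
\end{equation*}
Multiplication by an integrating factor shows that $y\leq2$ at all these radii, which contradicts (\ref{ylim}).

Thus $Dy>0$ whenever $y=2$. By (\ref{ylim}), this value is taken exactly once. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{A black hole satisfying} (C) \emph{has exactly one photon sphere $r=r_\gamma$. It is a non-degenerate maximum of $V_{\rm eff}$, and light has no bound orbit.}\medskip

The monotonicity of the same bracket also gives
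\begin{equation}
z\leq p\quad\text{and}\quad 2s<2p^2+c^2\qquad\text{for}\ r_+<r\leq r_\gamma ,
\label{inside}
\end{equation}
while $z>p$ for $r>r_\gamma$. In particular, the stable photon orbits suggested in [2] do not occur outside the horizon.

\subsection{Massive particle case ($L=-1$)}

Now $DV_{\rm eff}=2f[p-J^2(z-p)/h]$, which is positive for $r\leq r_\gamma$. For $r>r_\gamma$,
\begin{equation}
DV_{\rm eff}=\frac{2f(z-p)}{h}\left(J_c^2-J^2\right),\qquad J_c^2(r)=\frac{hp}{z-p}=\frac{h}{y-2}.
\label{Jc}
\end{equation}
There is one circular orbit at each such radius, and its stability is decided by the sign of $J_c'$. Since $J_c\to\infty$ at both ends of $(r_\gamma,\infty)$, it has at least one critical point. From $D\ln h=2p(y-1)$ and Eq. (\ref{Dy}),
\begin{equation}
D\ln J_c^2=\frac{xB}{y-2},\qquad B=\frac{(y-1)(y-4-\nu)}{y}+w^2 .
\end{equation}

At a zero of $B$ we have $yw^2=(y-1)(4+\nu-y)$, and so $Dy=2p(y-1)(y-2)$. Moreover $D(w^2)\geq0$ and $D\nu=-2\nu W/p\leq-2p\nu w^2$. Therefore
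\begin{align}
DB&=\left(1-\frac{4+\nu}{y^2}\right)Dy-\frac{y-1}{y}D\nu+D(w^2)\nonumber\\
&\geq\frac{2p(y-1)}{y^2}\left[(y-2)(y^2-4-\nu)+\nu yw^2\right].
\end{align}
For $y\geq3$ the square bracket is positive because $\nu<1$. For $2<y<3$ it equals $(y-2)^2(y+2)+\nu[yw^2-(y-2)]$. This is positive as well, since $yw^2=(y-1)(4+\nu-y)>1>y-2$.

Every critical point of $J_c$ is therefore a strict minimum, so there is only one. Together with Eq. (\ref{Jc}), this determines all circular and bound orbits.

\medskip\noindent\textbf{Result 2.} \emph{A black hole satisfying} (C) \emph{has exactly one marginal timelike circular orbit, at a radius $r_*>r_\gamma$. Circular orbits are unstable for $r_\gamma<r<r_*$ and stable for $r>r_*$. Let $J_*=J_c(r_*)$. For $J\leq J_*$ there is no bound orbit. For $J>J_*$ the potential has exactly one maximum, followed by exactly one minimum, and bound orbits exist.}\medskip

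Thus $r_*$ is the innermost stable circular orbit. As a check, setting $w=0$ and $\nu=1$ in $B=0$ gives $y=5$, the Schwarzschild areal radius $6m$. Setting $w=\nu=0$ gives $y=4$, the extremal Reissner-Nordstr\"om value $4m$.

\subsection{Sharpness of the convexity condition}

We construct black holes with one scalar $X=\varphi/2$ by prescribing $\sigma(p)$. Fix an integer $\ell\geq1$ and a number $0<\delta<1/2$. Put $c=1$, $m=e^{(2\ell+2)\pi/\delta}$ and
\begin{equation}
\sigma=(p-1)A(p),\qquad A=\tfrac54+\tfrac34\cos(\delta\ln p),\qquad W=p^2-1+\sigma^2 .
\end{equation}
For $1<p<m$ define
\begin{equation}
\eta=\int_p^m\frac{dp}{W},\quad r=\coth\eta,\quad \ln f=-2\int_p^m\frac{p\,dp}{W},\quad X=-\int_p^m\frac{\sigma\,dp}{W},\quad h=\frac{r^2-1}{f},\quad V=\frac Wf .
\end{equation}
Then $D=W\,d/dp$, so Eqs. (\ref{flow}) and (\ref{W}) hold, and with them the three Einstein equations. Since $X$ is strictly increasing, $V$ is a function of $X$. Differentiating $W=fV$ gives
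\begin{equation}
\frac{d\ln V}{dX}=2\sigma_p,\qquad \frac{d^2\ln V}{dX^2}=\frac{2W\sigma_{pp}}{\sigma},
\end{equation}
and the first of these is the scalar equation.

At $p=1$, $W$ has a simple zero with slope $2$. Hence $f$ and $r-1$ are each $p-1$ times a positive analytic function, while $X$ is analytic with positive derivative. It follows that $h$ and $V$ are positive and analytic there, and $r=1$ is a regular non-extremal horizon. Near $p=m$, both $f$ and $X$ are analytic in $1/r$, and $f=1-2m/r+O(r^{-2})$. We thus have a black hole of the action (\ref{action}) with $P=0$, constant $\zeta$ and $\alpha=Q^2/V$.

From $\frac12\leq A\leq2$ we get $W/\sigma\leq4p$, $|\sigma_{pp}|\leq3\delta/p$ and $\sigma_p\geq\frac12-\delta$. Therefore
\begin{equation}
\left|\frac{d^2\ln V}{dX^2}\right|\leq24\delta,\qquad \frac{d\ln V}{dX}\geq1-2\delta .
\label{almost}
\end{equation}
The function $\ln V$ extends smoothly to all real $X$, linearly outside a slightly larger interval, with an arbitrarily small loss in these bounds. For a given $\gamma>0$ and small $\delta$, they also make $V^\gamma$ convex.

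Finally, let $p_{(k)}=e^{k\pi/\delta}$ for $k=1,\dots,2\ell+1$, and substitute $p=p_{(k)}v$ in the integral for $\eta$. For small $\delta$ the integrand of $p_{(k)}\eta(p_{(k)})$ is at most $2/v^2$. By dominated convergence,
\begin{equation}
\lim_{\delta\to0}p_{(k)}\eta(p_{(k)})=\int_1^\infty\frac{dv}{(1+A_k^2)v^2}=\frac{1}{1+A_k^2},
\end{equation}
where $A_k=1/2$ for odd $k$ and $A_k=2$ for even $k$. Since $1/\eta\leq\coth\eta\leq1+1/\eta$, the value of $y$ at $p_{(k)}$ tends to $5/4$ for odd $k$ and to $5$ for even $k$. By Eq. (\ref{null}), for small $\delta$ the null potential has a local minimum between $p_{(2i)}$ and $p_{(2i+1)}$ for each $i=1,\dots,\ell$. These minima are strict by analyticity.

\medskip\noindent\textbf{Result 3.} \emph{For any $\epsilon,\gamma>0$ and any integer $\ell$, there is a one-scalar theory of the form (\ref{action}), with $|d^2\ln V/d\varphi^2|<\epsilon$ and $V^\gamma$ convex, which has a regular black hole with at least $\ell$ stable photon spheres.}

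\section{Motion of a charged test particle}

We now consider an electric black hole ($P=0$) which satisfies (C). We normalize $\alpha=1$ at infinity, so that $W\to Q^2$. The electric field is $Q/(\alpha h)=p'/Q$, and the exact electrostatic potential is
\begin{equation}
\Phi=\frac{m-p}{Q}.
\label{Phi}
\end{equation}
For the metric (\ref{sds}) this is $Q\Phi=nq_1/(r+r_0)+(1-n)q_2/(r-r_0)$. The potential $Q/r$ used in [2] is its leading term at large $r$.

Let the particle have constant mass $M$ and charge $e$. In the equatorial plane its Hamilton-Jacobi equation is
\begin{equation}
-\frac{(\partial_tS+e\Phi)^2}{f}+f(\partial_rS)^2+\frac{(\partial_\phi S)^2}{h}+M^2=0 .
\end{equation}
With $S=M(-Et+J\phi)+S_1(r)$, future-directed motion requires $E\geq U(r)$, where
\begin{equation}
U=\lambda(m-p)+N,\qquad N=\sqrt{f\left(1+J^2/h\right)},\qquad \lambda=\frac{e}{MQ}.
\end{equation}
The condition $eQ<mM$ is the same as $\lambda<\lambda_0:=m/Q^2$.

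We introduce
\begin{equation}
u=\frac{J^2}{h+J^2}\in[0,1),\qquad j=uz,\qquad T=u(1-u)z^2 .
\end{equation}
At fixed $J$ we have $D\ln N=p-j$, and Eq. (\ref{flow}) gives
\begin{equation}
Du=-2(1-u)j,\qquad Dj=j^2+2pj-T-us,\qquad DT=4T(p+j)-2(1-u)js .
\label{aux}
\end{equation}
It follows that
\begin{equation}
\frac{dU}{dp}=\Psi-\lambda,\qquad \Psi=\frac{N(p-j)}{W}=\frac{\sqrt f}{W}\,\frac{p-uz}{\sqrt{1-u}} .
\label{Psi}
\end{equation}
The function $\Psi$ does not depend on $e$. It tends to $\lambda_0$ as $r\to\infty$, uniformly for bounded $J$. From Eqs. (\ref{W}), (\ref{mu}) and (\ref{aux}),
\begin{equation}
D\Psi=\frac{NG}{W},\qquad G=T+(1+u)s-c^2-2pj-2\mu(p-j).
\label{G}
\end{equation}
A circular orbit has $\Psi=\lambda$. It is stable if $G>0$, unstable if $G<0$ and marginal if $G=0$.

\subsection{Test particle in static equilibrium}

For $J=0$, write $\Psi_0=p\sqrt f/W$. By (\ref{ineq}), $G=s-c^2-2p\mu\leq-s-c^2$. Thus $\Psi_0$ is non-increasing, $U$ is concave in $p$, and
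\begin{equation}
\Psi_0\geq\lambda_0 .
\label{Psi0}
\end{equation}
If $c>0$, then $G<0$. In this case, near the horizon, $\sigma/(p-c)$ is bounded and $p-c<r-r_+$, so $W=O(r-r_+)$. Since $f/(r-r_+)$ has a positive limit, $\Psi_0\to\infty$ there. Hence $\Psi_0$ takes each value above $\lambda_0$ exactly once.

\medskip\noindent\textbf{Result 4.} \emph{An electric black hole satisfying} (C) \emph{cannot bind a particle with $J=0$. If it is non-extremal, an equilibrium radius exists if and only if $eQ>mM$. This radius is unique and the equilibrium is unstable.}

\subsection{Test particle in non-static equilibrium}

Let $J>0$, so that $0<u<1$ and $j>0$. In pointwise estimates we choose the unit of length so that $p=1$ at the point considered, after all derivatives have been taken. Then $c^2=\nu$.

\subsubsection{Location of the circular orbits}

For $r\leq r_\gamma$, (\ref{inside}) gives $j<1$ and $T=(1-u)zj\leq(1-u)j$. Using $\mu\geq s$ in Eq. (\ref{G}), we obtain
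\begin{equation}
G\leq-\nu-2j(1-s)+(1-u)(j-s).
\end{equation}
If $s<1$, the last term is at most $j(1-s)$. If $s\geq1$, it is negative, and $2j(s-1)<\nu$ by (\ref{inside}). In both cases
\begin{equation}
G<0\qquad\text{for}\ r\leq r_\gamma .
\label{Gneg}
\end{equation}

Next, for $r\geq r_\gamma$,
\begin{equation}
\frac{\partial\Psi}{\partial u}=\frac{\sqrt f}{W}\,\frac{p+uz-2z}{2(1-u)^{3/2}}<0 .
\label{Psiu}
\end{equation}
For $r>r_\gamma$, $\Psi$ decreases from $\Psi_0$ to $-\infty$ as $J$ increases from $0$ to $\infty$. Let $\lambda<\lambda_0$. By (\ref{Psi0}), the equation $\Psi=\lambda$ has exactly one solution $J=J_c(r)>0$. It is smooth, and $J_c'=-\Psi_r/\Psi_J$ has the sign of $G$.

The function $J_c$ attains its minimum inside $(r_\gamma,\infty)$. Indeed, $J_c\to\infty$ at infinity, because $\Psi\to\lambda_0\neq\lambda$ for bounded $J$. If $\lambda\leq0$, then $u\geq p/z$, so $J_c\to\infty$ also as $r\to r_\gamma$. If $0<\lambda<\lambda_0$, we use the fact that $\Psi=\Psi_0\sqrt{1-u}$ at $r_\gamma$. Then $J_c$ extends smoothly to $r_\gamma$ by (\ref{Psiu}), and $J_c'(r_\gamma)<0$ by (\ref{Gneg}).

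At a critical point of $J_c$, the second derivative $J_c''=-\Psi_{rr}/\Psi_J$ has the sign of $DG$. The marginal orbit is therefore unique if $DG>0$ at every marginal orbit.

To compute $DG$, note that $G=0$ is equivalent to $Dj=W-(p-j)(p+j+2\mu)$. Inserting this, together with (\ref{mu}) and (\ref{aux}), into the derivative of $G$ gives
\begin{align}
H:=\tfrac12DG={}&(2T-W)(p+j)-2(1-u)js+(1+u)\mu W\nonumber\\
&+(p-j)\left[(p-\mu)(p+j+2\mu)-D\mu\right].
\end{align}
With $p=1$, the equation $G=0$ yields $2T-W=3\nu+4j-1-(3+2u)s+4\mu(1-j)$. Hence, at any zero of $G$,
\begin{equation}
H=3(1+j)(\nu+j)-(3+5j+2u)s+(1+u)\mu W+(j-1)\left[K-(5+3j)\mu\right],
\label{H}
\end{equation}
where $K=D\mu+2\mu^2$.

\subsubsection{Attractive Coulomb force ($eQ\leq0$)}

A circular orbit with $\lambda\leq0$ has $j\geq p$, by Eq. (\ref{Psi}). We show that $H>0$ at every zero of $G$ with $j\geq p=1$. The inequalities (\ref{ineq}) imply
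\begin{equation}
\mu W\geq s+s^2\geq3s-1,\qquad K\geq\mu+3\mu^2\geq7\mu-3 .
\label{tangent}
\end{equation}
Substitution in Eq. (\ref{H}) gives
\begin{equation}
H\geq3\nu(1+j)-(5j-u)(s-1)-(3j-2)(j-1)(\mu-1).
\label{Hlow}
\end{equation}
Put $\chi=T-(1-u)=(1-u)(j^2/u-1)>0$. The equation $G=0$ becomes
\begin{equation}
2(j-1)(\mu-1)+(1+u)(s-1)=\nu-\chi .
\label{Gzero}
\end{equation}
Since $\mu\geq s$, this implies $(2j-1+u)(s-1)\leq\nu$, and so $s-1\leq\nu/j$. Eliminating $\mu$ between (\ref{Hlow}) and (\ref{Gzero}), we find
\begin{equation}
2H\geq(8+3j)\nu+(3j-2)\chi-(7j+2-3ju)(s-1).
\end{equation}
As $0<7j+2-3ju\leq9j$, we arrive at
\begin{equation}
2H\geq(3j-1)\nu+(3j-2)\chi>0 .
\label{Hpos}
\end{equation}

Thus $J_c$ has a single critical point $r_*$, where it takes its minimum $J_*$. For $J>J_*$, the only local minimum of $U$ is the circular orbit with $r>r_*$. For $J=J_*$, the function $\Psi-\lambda$ does not change sign at $r_*$, so this point is not a local minimum. For $J<J_*$ there is no circular orbit outside $r_\gamma$. Combining these facts with (\ref{Gneg}), we obtain the next result.

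\medskip\noindent\textbf{Result 5.} \emph{For an electric black hole satisfying} (C) \emph{the following statements hold.}

\emph{(a) For any test charge, all circular orbits with $J>0$ and $r\leq r_\gamma$ are unstable.}

\emph{(b) If $eQ<mM$, there is exactly one circular orbit at each $r>r_\gamma$, and stable ones occur at arbitrarily large radii.}

\emph{(c) If $eQ\leq0$, there is exactly one marginal orbit $r_*$. The stable circular orbits are precisely those with $r>r_*$. Bound orbits exist if and only if $J>J_*$, and then $U$ has exactly one local minimum.}

\subsubsection{Repulsive Coulomb force ($eQ>0$)}

Here we specialize to the metric (\ref{sds}). Put $\Sigma=p_1+p_2$. From Eq. (\ref{sdsp}) and $Dp_i=p_i^2-c^2$,
\begin{equation}
\Sigma-2p=(1-2n)(p_1-p_2),\qquad \mu W=s\Sigma,\qquad D\Sigma=2W+(\Sigma-2p)\Sigma .
\end{equation}
By Eq. (\ref{mu}), $D(\mu W)=W(K+2p\mu)$. Differentiating the second identity therefore gives
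\begin{equation}
K=3\mu\Sigma+2s-4p\mu .
\label{K}
\end{equation}

Assume first that $n\geq1/2$, and set $p=1$. Then $\Sigma\leq2$, and
\begin{equation}
1+\mu=\frac{DW}{2W}=\frac{np_1W_1+(1-n)p_2W_2}{W}\leq p_1<\Sigma\leq2 .
\end{equation}
Hence $s\leq\mu<1$. Equation (\ref{H}) can be rearranged as
\begin{equation}
H=3(1-\mu)j^2+(1-j)H_0+jH_1 .
\end{equation}
Using Eq. (\ref{K}) and $\mu W=s\Sigma$ for $H_0$, and $\mu W\geq s+s^2$ for $H_1$, we have
\begin{align}
H_0&=3\nu-(3+2u)s+(1+u)\mu W+5\mu-K\nonumber\\
&=3\nu+3(\mu-s)(3-\Sigma)+s(2-u)(2-\Sigma)\geq0,\\
H_1&=6\nu+3-(8+2u)s+(1+u)\mu W+3\mu\nonumber\\
&\geq(1-s)(3-s-us)>0 .
\end{align}
So $H>0$ for $0<j<1$. Together with (\ref{Hpos}), this shows that $DG>0$ at \emph{every} zero of $G$. Result 5(c) therefore extends to all $\lambda<\lambda_0$.

It also follows that, once $G$ is positive, it stays positive at all larger radii. A well of $U$ contains radii $r_1<r_2$ with $\Psi(r_1)<\lambda<\Psi(r_2)$. Then $G>0$ somewhere between them, so $\Psi$ increases on $(r_2,\infty)$ and $\lambda<\Psi(r_2)<\lambda_0$. Consequently no well exists for $\lambda\geq\lambda_0$. The case $J=0$ is covered by Result 4.

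Assume now that $n<1/2$. Consider the limiting parameters $r_0=r_-=r_+=1/2$, for which $m=Q^2=n$, and take $\lambda=\lambda_0=1$. With $v=1/(r+r_0)$,
\begin{align}
U&=nv+(1-v)^n\sqrt{1+J^2v^2(1-v)^{2n-2}}\nonumber\\
&=1+\frac{J^2-n(1-n)}{2}\,v^2+\left[\frac{(2-3n)J^2}{2}-\frac{n(1-n)(2-n)}{6}\right]v^3+O(v^4).
\end{align}
For $J^2=n(1-n)$ the quadratic term vanishes and the cubic coefficient is $\frac23n(1-n)(1-2n)>0$. Thus $U>1$ at some small $v_1>0$. If $J$ is decreased slightly, this inequality persists, while $U$ now tends to $1$ from below as $v\to0$. Hence $U$ has a well.

A well is specified by strict inequalities between the values of $U$ at three fixed radii. It therefore survives a small change of the parameters to $r_0<r_-<r_+$ and $\lambda>\lambda_0$.

\medskip\noindent\textbf{Result 6.} \emph{For an electric Sur-Das-SenGupta black hole with $n\geq1/2$, a charged particle has bound orbits for some $J$ if and only if $eQ<mM$. In that case all conclusions of Result 5(c) hold. For every $n<1/2$ there are electric black holes with $0<r_0<r_-<r_+$ which bind particles with $eQ>mM$.}\medskip

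The existence of bound orbits for $eQ<mM$ does not depend on our use of the exact potential (\ref{Phi}). For any $\Phi=Q/r+O(r^{-2})$, put $r=J^2\rho$ and let $J\to\infty$. Then $J^2(U-1)$ tends locally uniformly to $1/(2\rho^2)-(m-eQ/M)/\rho$, which has a well. The absence of bound orbits inferred in [2] is therefore not a general property, even for $\Phi=Q/r$.

\section{Discussion}

We have related the orbits around a charged black hole to a property of the action. When $\ln V$ is convex, the enclosed scalar charge is a convex function of the enclosed Komar mass. This forces the circular geodesics to be arranged as in the Schwarzschild geometry, with one unstable photon sphere, one band of unstable timelike orbits, and one band of stable orbits reaching infinity. The conclusion holds for every dilaton coupling, for all charges in the symmetric supergravities, and for the Sur-Das-SenGupta metric with any $n$. It also shows that multiple photon spheres, such as those of [10], require $\ln V$ to be non-convex. By Result 3, the hypothesis cannot be replaced by a small negative lower bound on the Hessian of $\ln V$, or by the convexity of a positive power of $V$.

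Around electric black holes satisfying (C), particles of opposite charge have the same arrangement of orbits, and no particle can be held in stable equilibrium at rest. For the electric Sur-Das-SenGupta black holes with $n\geq1/2$, which include the value examined in [2], the existence of bound orbits has been decided for every test charge. The exponent $1/2$ is the exact limit of validity of the criterion $eQ<mM$.

We have not counted the wells for a repulsive Coulomb force when $n<1/2$, and the results on charged particles assume that the black hole has no magnetic charge. These two cases, and the extension of the convexity argument to rotating black holes, remain open for future study.

\section*{References}

[1] S. Sur, S. Das and S. SenGupta, ``Charged black holes in generalized dilaton-axion gravity'', Journal of High Energy Physics, vol. 10, p. 064, 2005.

[2] S. Sarkar, F. Rahaman, I. Radinschi, T. Grammenos and J. Chakraborty, ``Particle motion around charged black holes in generalized dilaton-axion gravity'', arXiv:1805.00295, 2018.

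[3] M. Cveti\v{c}, G. W. Gibbons and C. N. Pope, ``Photon spheres and sonic horizons in black holes from supergravity and other theories'', Physical Review D, vol. 94, p. 106005, 2016.

[4] V. D. Ivashchuk, U. S. Kayumov, A. N. Malybayev and G. S. Nurbakova, ``Photon sphere for a dilatonic dyonic black hole in a model with an Abelian gauge field and a scalar field'', arXiv:2603.19505, 2026.

[5] V. D. Ivashchuk and E. E. Trubach, ``Photon sphere for a dyonic black hole corresponding to $A_2$ Toda chain'', arXiv:2609.26421, 2026.

[6] K. Boshkayev, G. Takey, V. D. Ivashchuk, A. N. Malybayev, G. S. Nurbakova and A. Urazalina, ``Stability analysis of circular geodesics in dyonic dilatonic black hole spacetimes'', arXiv:2411.15006, 2024.

[7] T. Maki and K. Shiraishi, ``Motion of test particles around a charged dilatonic black hole'', Classical and Quantum Gravity, vol. 11, p. 227, 1994.

[8] D. Pugliese, H. Quevedo and R. Ruffini, ``Motion of charged test particles in Reissner-Nordstr\"om spacetime'', Physical Review D, vol. 83, p. 104052, 2011.

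[9] K. Schroven and S. Grunau, ``The ISCO of charged particles in Reissner-Nordstr\"om, Kerr-Newman and Kerr-Sen spacetime'', arXiv:2007.08823, 2020.

[10] Q. Gan, P. Wang, H. Wu and H. Yang, ``Photon spheres and spherical accretion image of a hairy black hole'', Physical Review D, vol. 104, p. 024003, 2021.

[11] S. J. Poletti, J. Twamley and D. L. Wiltshire, ``Dyonic dilaton black holes'', Classical and Quantum Gravity, vol. 12, p. 1753, 1995.

[12] P. Breitenlohner, D. Maison and G. W. Gibbons, ``4-dimensional black holes from Kaluza-Klein theories'', Communications in Mathematical Physics, vol. 120, p. 295, 1988.

[13] S. Ferrara, G. W. Gibbons and R. Kallosh, ``Black holes and critical points in moduli space'', Nuclear Physics B, vol. 500, p. 75, 1997.

\end{document}
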